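\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}
\usepackage{cleveref}
\numberwithin{equation}{section}
\newcommand{\br}[1]{\left[\!\left[#1\right]\!\right]}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Multipartite Balanced Partial Entanglement in Flat Holography}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\begin{abstract}
\noindent
We construct a balanced partial entanglement entropy (BPE) for any number of intervals in Galilean conformal field theories dual to three-dimensional Einstein gravity and topologically massive gravity, in asymptotically flat backgrounds with general mass and angular momentum aspects. The balanced configuration is the unique stationary point of a crossing partial entanglement entropy, so that Einstein gravity needs no auxiliary conditions. We obtain the BPE in closed form and prove that it equals the multipartite entanglement wedge cross section, defined through the gluing rule of the canonical purification. For disjoint intervals we also prove that it is non-negative in the connected phase. Finally, we disprove a conjectured bound on the crossing correlations and give a sharp inequality in its place.
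\end{abstract}

\clearpage
\tableofcontents
\clearpage

\section{Introduction}

The von Neumann entropy of a subsystem measures its entanglement with the remaining degrees of freedom only when the total state is pure. Mixed states call for other correlation measures, such as the entanglement of purification \cite{Terhal} and the reflected entropy \cite{DF}. Finer information is carried by the entanglement contour \cite{ChenVidal} and the partial entanglement entropy (PEE) \cite{WenFine,WenFormulas}, which distribute the entropy of a region additively over its parts.

In the AdS/CFT correspondence entropies are computed by extremal surfaces \cite{RT,HRT}, and several mixed state measures are computed by the entanglement wedge cross section (EWCS) \cite{TU,Nguyen,DF}. Wen \cite{WenBPE} found that the EWCS is also a PEE, evaluated on a partition of the purifier which obeys certain balance conditions. This balanced partial entanglement (BPE) has since been studied for other purifications \cite{Camargo}, in covariant and anomalous settings \cite{WenZhong} and in island phases \cite{Ownerless}. The EWCS has a multipartite version \cite{UZ}, which for intervals on a static slice of AdS$_3$ is a closed geodesic polygon. When copies of the wedge are glued together as in the canonical purification, the polygon lifts to a smooth closed geodesic and computes a multipartite reflected entropy \cite{BaoCheng,CQZ}. To our knowledge no BPE dual to this polygon has been given, even in AdS$_3$.

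Three-dimensional asymptotically flat gravity is believed to be dual to a Galilean conformal field theory (GCFT$_2$), or equivalently a BMS$_3$ invariant field theory, at null infinity \cite{Bagchi,BT}. The entropy of an interval \cite{BBGR} is computed by a swing surface, which consists of a spacelike bench suspended from two null ropes \cite{JSW,HR,Apolo}. It is known for general vacuum solutions through the uniformization map of \cite{GPR}. For two intervals, an EWCS was constructed in \cite{BCRS} and compared with the reflected entropy in \cite{Basak,Setare}.

Following the Einstein gravity analysis of \cite{Camargo}, Basu \cite{Basu} matched the BPE with this EWCS for two intervals in three constant backgrounds, in Einstein gravity and in topologically massive gravity (TMG). Apart from the restriction to two intervals, three issues remained. First, in Einstein gravity the balance conditions do not determine the BPE of disjoint intervals. The remedy in \cite{Basu}, later used in AdS$_3$ \cite{WenZhong}, is to switch on a second central charge and to impose the conditions separately on the coefficients of the two charges. Second, Liu \cite{Liu}, who established the correspondence between PEEs and segments of the bench that was assumed in \cite{Basu}, stressed that the BPE can be negative in flat holography. Third, a lower bound on the crossing PEE was conjectured in \cite{Basu} and tested only for adjacent intervals.

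In this article we define a BPE for $n\geq2$ intervals and prove its duality with the $n$-partite EWCS for general mass and angular momentum aspects. We show that a sum of crossing PEEs has exactly one stationary point and that this point is balanced, for Einstein gravity as well as TMG. The resulting BPE is given in closed form in \cref{adjacent,main,closed}, and its equality with the cross section is \cref{duality}. In Einstein gravity it is an explicit positive combination of two-party mutual informations. In both theories the BPE of disjoint intervals can be negative only outside the connected phase. The bound conjectured in \cite{Basu} turns out to be false, and \cref{sharp} is a sharp replacement. As a by-product we obtain a BPE for the polygon of \cite{UZ} in AdS$_3$.

Our inputs are the swing surface formula for one interval and the additive formula for the PEE. For $n\geq3$ the flat space cross section also needs a definition, and we take over the gluing construction of \cite{DF,BaoCheng,CQZ}. The main tool is Study's description of lines by dual numbers \cite{Study}. Such numbers were used to implement the flat limit of AdS$_3$ gravity in \cite{KRR}. The signed length that we encounter is the Margulis invariant \cite{Margulis}, whose interpretation as the first variation of a hyperbolic length is due to Goldman and Margulis \cite{GM}.

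We proceed as follows. \Cref{sec:review} recalls the PEE and the bipartite BPE. In \cref{sec:flat} we describe the entropies in a general background, solve the balance conditions, compute the BPE for adjacent and non-adjacent intervals, and derive the duality with the EWCS. \Cref{sec:summary} contains a summary and some open questions.

\section{Review: Balanced partial entanglement}
\label{sec:review}

\subsection{The partial entanglement entropy}

Consider a pure state on a circle, and write $S(P,Q)=S(Q,P)$ for the entropy of the interval $[P,Q]$. For four points in cyclic order, the additive linear combination proposal \cite{WenFine,WenFormulas} assigns to two opposite arcs the PEE
\begin{align}
\cI\big([Y_1,Y_2],[Y_3,Y_4]\big)=\frac12\Big(S(Y_1,Y_3)+S(Y_2,Y_4)-S(Y_2,Y_3)-S(Y_4,Y_1)\Big)\,.\label{PEE}
\end{align}
The contribution of a subinterval $[Y,Y']$ to the entropy of $[P,Q]$ is its PEE with the complement,
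\begin{align}
s_{[P,Q]}\big([Y,Y']\big)=\frac12\Big(S(P,Y')+S(Y,Q)-S(P,Y)-S(Y',Q)\Big)\,,\label{ALC}
\end{align}
where an empty interval has zero entropy. When the four points are distinct, terms in $S$ which depend on a single endpoint cancel from both expressions.

\subsection{Balanced partial entanglement}

Let $A=[a_1,b_1]$ and $B=[a_2,b_2]$ be disjoint. Points $Q_1\in[b_1,a_2]$ and $Q_2\in[b_2,a_1]$ divide the purifier into $A'$ and $B'$, with $AA'=[Q_2,Q_1]$. The balance conditions of \cite{WenBPE,Camargo} are
\begin{align}
S(b_1,Q_1)-S(Q_1,a_2)=S(b_1,Q_2)-S(Q_2,a_2)\label{bal2}
\end{align}
and the same equation with $1\leftrightarrow2$. The quantity $\mathrm{BPE}(A:B)$ is $s_{AA'}(A)$ evaluated on a solution. By additivity it is the sum of $\cI(A,B)$ and the crossing PEE $\cI(A,B')$. In CFT$_2$ the sum $\cI(A,B')+\cI(A',B)$ was observed to be minimal at the balance point for static configurations \cite{Camargo}, and stationary there for covariant ones \cite{WenZhong}. These observations suggested the variational principle that we use below.

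For adjacent intervals the crossing PEE equals $\mathrm{BPE}(A:B)-\frac12I(A:B)$, where $I$ is the mutual information. This is half of the Markov gap \cite{HPS}. By analogy with \cite{HPS} it was conjectured in \cite{Basu} that, in flat space TMG with coupling $\mu$,
\begin{align}
\cI(A,B')\big|_{\text{balance}}\ \geq\ \frac{\log2}{4\mu G_N}\,|\partial\Sigma_{AB}|\,,\label{conjecture}
\end{align}
where $|\partial\Sigma_{AB}|$ is the number of bulk endpoints of the cross section.

\section{Multipartite BPE in Flat Holography}
\label{sec:flat}

In this section we first rewrite the entropy of an interval in a form which holds in every background. We then formulate and solve the balance conditions for $n$ intervals and evaluate the BPE. The bulk cross section is computed in the last subsection.

\subsection{Entanglement in general asymptotically flat backgrounds}
\label{sec:EE}

We consider the locally flat Bondi metrics \cite{BT}
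\begin{align}
ds^2=\Theta(\phi)\,du^2-2\,du\,dr+\big(2\,\Xi(\phi)+u\,\Theta'(\phi)\big)\,du\,d\phi+r^2d\phi^2\,,\label{metric}
\end{align}
with arbitrary smooth functions $\Theta$ and $\Xi$. The backgrounds of \cite{Basu} have constant $\Theta$ and $\Xi=0$. The central charges are
\begin{align}
c_L=\frac{3}{\mu G_N}\,,\qquad c_M=\frac{3}{G_N}\,,\label{charges}
\end{align}
and Einstein gravity corresponds to $c_L=0$.

We need the uniformization of \cite{GPR} in the form of a map to Minkowski space $\mathbb R^{2,1}$. The signature is $(-++)$, and the cross product is defined by $(v\times v')\cdot v''=\det(v,v',v'')$. The null vectors
\begin{align}
K(t)=\tfrac12\,(1+t^2,\,1-t^2,\,2t)\,,\qquad K(t_1)\cdot K(t_2)=-\tfrac12(t_1-t_2)^2\,,\label{K}
\end{align}
parametrize the celestial circle $\mathbb{RP}^1$. Choose an increasing function $t(\phi)$ with values in $\mathbb{RP}^1$ and with Schwarzian derivative $\{t,\phi\}=-\Theta/2$, and put $k(\phi)=K(t)/t'$. Then $k^2=0$, $k'^2=1$ and $k''^2=-\Theta$. Differentiating these relations gives $k\cdot k''=-1$ and $k'''=\Theta k'+\frac12\Theta'k$. The vector $m=k''-\Theta k$ therefore satisfies $m^2=\Theta$, $m\cdot k=-1$, $m\cdot k'=0$ and $m'=-\frac12\Theta'k$. It follows that
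\begin{align}
y(u,r,\phi)=Z(\phi)+u\,m(\phi)+r\,k(\phi)\,,\qquad Z'=-\Xi\,k\,,
\end{align}
pulls the Minkowski metric back to \cref{metric}.

The rope of a boundary point $P=(u,\phi)$ is the null line $z_P+rk_P$, where $z_P=Z+um$ and $k_P=k(\phi)$. It lies in the null plane
\begin{align}
\cN_P=\{y:\ y\cdot K(t)=-x\}\,,\qquad t=t(\phi)\,,\quad x=t'(\phi)\,(u-Z\cdot k)\,.\label{plane}
\end{align}
Null planes are the points of Minkowski null infinity, and $(t,x)$ are the usual plane coordinates of the GCFT$_2$.

We assume throughout that $t(\phi)$ is injective on a closed arc containing all the subsystems, and we take the rest of Minkowski null infinity as the purifier. For global Minkowski space and all its BMS descendants this assumption is automatic, and the purifier is the ordinary complement. Since $t$ is a ratio of two solutions of $\psi''=\frac14\Theta\psi$, Sturm comparison shows that the assumption also holds on every arc if $\Theta\geq0$, and on every arc shorter than $2\pi$ if $\Theta\geq-1$. For a flat space cosmology with non-compact $\phi$ we have $t=e^{\sqrt\Theta\,\phi}$, and the half circle $t<0$ plays the role of the thermofield double.

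The distance between two ropes is extremal on the segment orthogonal to both. This bench lies on the line $\cN_P\cap\cN_Q$, whose unit tangent is
\begin{align}
e_{PQ}=\frac{k_Q\times k_P}{k_P\cdot k_Q}\,,\qquad e_{PQ}\times k_Q=k_Q\,,\qquad e_{PQ}\times k_P=-k_P\,.\label{tangent}
\end{align}
The holographic entropy is \cite{JSW,HR,GPR,Apolo}
\begin{align}
S(P,Q)=\frac{c_L}{12}\log\left(\frac{-2\,k_P\cdot k_Q}{\epsilon^2}\right)+\frac{c_M}{12}\,(z_Q-z_P)\cdot e_{PQ}\,.\label{swing}
\end{align}
The coefficient of $c_M/12$ is the signed length of the bench, and the coefficient of $c_L/12$ is the twist of its normal frame \cite{Castro}. On a line with unit tangent $e$, a normal frame is a choice of scale for the null normal $k$ which obeys $e\times k=k$. The twist is the logarithm of the ratio of the final scale to the initial one. In \cref{swing} the ropes fix the final vector to be $k_Q/\epsilon$ and the initial one to be $\epsilon k_Q/(-2k_P\cdot k_Q)$. Replacing $e$ by $-e$ changes the sign of both the length and the twist, and the orientation in \cref{swing} is the one with positive twist.

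The two terms combine when we use dual numbers $t+\eta x$ with $\eta^2=0$. We call $t$ the real part and $x$ the $\eta$-part. Functions are extended by $f(t+\eta x)=f(t)+\eta xf'(t)$, and we write
\begin{align}
\br{t+\eta x}=c_L\,t+c_M\,x\,.
\end{align}
The line through $z$ with tangent $v$ is represented by the dual vector $v+\eta\,z\times v$. Lorentz transformations of unit determinant act on both parts, and a translation by $w$ acts as $1+\eta\,w\times$. Both preserve the Minkowski product of dual vectors. For the dual vectors $\bk_P=k_P+\eta\,z_P\times k_P$ of two ropes we find
\begin{align}
\bk_P\cdot\bk_Q=(k_P\cdot k_Q)\big(1+\eta\,(z_Q-z_P)\cdot e_{PQ}\big)\,,
\end{align}
so that
\begin{align}
S(P,Q)=\frac1{12}\br{\log\frac{D(P,Q)}{\epsilon^2}}\,,\qquad D(P,Q)=-2\,\bk_P\cdot\bk_Q\,.\label{EE}
\end{align}

Moving a rope inside its null plane, or rescaling its tangent, multiplies $\bk_P$ by a dual number. The plane $\cN_P$ contains the point $xK''$, and $K''\times K=K'$. Hence $\bk_P=\rho_PK(\tau_P)$ with $\tau_P=t_P+\eta x_P$, and
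\begin{align}
S(P,Q)=\frac{c_L}{6}\log\frac{|t_Q-t_P|}{\epsilon}+\frac{c_M}{6}\,\frac{x_Q-x_P}{t_Q-t_P}+\frac1{12}\br{\log\rho_P\rho_Q}\,.
\end{align}
This is the vacuum entropy of \cite{BBGR} plus endpoint terms, in agreement with \cite{GPR}. The factors $\rho$ of points in the purifier will always cancel, so it does not matter how the Bondi frame is continued there.

Finally, let $\be$ be the dual vector of the line $\cN_P\cap\cN_Q$. Placing the origin on this line shows that $\be^2=1$ and $\be\cdot\bk_P=\be\cdot\bk_Q=0$. It also shows that the half-turn about the line, which reverses both normal directions, acts on dual vectors as $-R$, where
\begin{align}
R\,\mathbf v=\mathbf v-2\,(\be\cdot\mathbf v)\,\be\,.\label{R}
\end{align}
Take a point $Y$ whose angle differs from those of $P$ and $Q$. Expanding $\bk_Y$ in the basis $\bk_P,\bk_Q,\be$ and using $\bk_Y^2=0$, we obtain
\begin{align}
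\bk_Y\ \propto\ e^{\vartheta}\,\bk_Q+e^{-\vartheta}\,\bk_P\pm\sqrt{D(P,Q)}\;\be\,,\qquad
\vartheta=\vartheta_{PQ}(Y)\equiv\frac12\log\frac{D(P,Y)}{D(Y,Q)}\,.\label{expansion}
\end{align}
The factor of proportionality has positive real part, and the sign labels the two arcs between $P$ and $Q$. Thus $R$ fixes $\bk_P$ and $\bk_Q$, exchanges the two arcs and preserves $\vartheta$. On either arc the real part of $\vartheta$ increases from $-\infty$ at $P$ to $+\infty$ at $Q$. In this notation \cref{ALC} reads
\begin{align}
s_{[P,Q]}\big([Y,Y']\big)=\frac1{12}\br{\vartheta_{PQ}(Y')-\vartheta_{PQ}(Y)}\,.\label{s-theta}
\end{align}

\subsection{Balance conditions for several intervals}
\label{sec:balance}

Consider $n\geq2$ intervals $A_i=[a_i,b_i]$ of non-zero angular size in cyclic order, with indices taken modulo $n$. They are separated by the gaps $C_i=[b_i,a_{i+1}]$. A gap is either open, with non-zero angular size, or closed, with $b_i=a_{i+1}$. For an open gap we write $\Gamma_i=\cN_{b_i}\cap\cN_{a_{i+1}}$ for the line of its bench. The associated objects in \cref{R,expansion} are denoted by $\be_i$, $R_i$ and $\vartheta_i=\vartheta_{b_ia_{i+1}}$.

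We enlarge each $A_i$ to an interval $\tilde A_i=[P_i,Q_i]$ with $P_i\in C_{i-1}$ and $Q_i\in C_i$. For an open gap this means that the angle of the point lies in the interior of the gap, while its coordinate $x$ is free. For a closed gap we set $P_{i+1}=Q_i=b_i$. Each open gap $C_i$ comes with two pairs of points,
\begin{align}
(Y,Y')=(Q_i,Q_{i+1})\qquad\text{and}\qquad(Y,Y')=(P_{i+1},P_i)\,,\label{pairs}
\end{align}
in which $Y$ lies inside the gap and $Y'$ outside. On every such pair we impose the bipartite condition in \cref{bal2},
\begin{align}
S(b_i,Y)-S(Y,a_{i+1})=S(b_i,Y')-S(Y',a_{i+1})\,.\label{baln}
\end{align}
We will see that for $n\geq3$ neighbouring enlarged intervals overlap in $O_i=[P_{i+1},Q_i]\subset C_i$. We define the multipartite BPE as the following sum of PEEs,
\begin{align}
\Delta_B(A_1:\dots:A_n)=\sum_{i=1}^n\Big(s_{\tilde A_i}(A_i)+s_{C_i}(O_i)\Big)\bigg|_{\text{balance}}\,.\label{def}
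\end{align}

For given values of the central charges, \cref{baln} supplies one equation per point, whereas each point has two coordinates. To complete the definition we use the crossing PEEs. The points $b_i,Y,a_{i+1},Y'$ cut the circle into four arcs, and we set
\begin{align}
\cI^+=\cI\big([b_i,Y],[a_{i+1},Y']\big)\,,\qquad \cI^-=\cI\big([Y,a_{i+1}],[Y',b_i]\big)\,.
\end{align}
Then \cref{baln} is the statement $\cI^+=\cI^-$. We evaluate \cref{def} at a stationary point, with respect to all coordinates of the free points $P_i$ and $Q_i$, of the total crossing PEE
\begin{align}
\cI_\times=\sum_{\text{pairs}}\big(\cI^++\cI^-\big)\,.
\end{align}
We now show that there is exactly one such point and that it satisfies \cref{baln}.

For each pair let $\beta=\vartheta_i(Y)-\vartheta_i(Y')=\beta_0+\eta\beta_1$. Normalize $\bk_Y$ and $\bk_{Y'}$ as on the right of \cref{expansion}, with opposite signs, and abbreviate $D=D(b_i,a_{i+1})$. Then
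\begin{align}
D(Y,Y')=D\,(2\cosh\beta+2)\,,\qquad D(b_i,Y)=D\,e^{\vartheta_i(Y)}\,,\qquad D(Y,a_{i+1})=D\,e^{-\vartheta_i(Y)}\,,
\end{align}
and similarly for $Y'$. Substituting in \cref{PEE} gives
\begin{align}
\cI^\pm=\frac1{12}\br{\log\big(1+e^{\pm\beta}\big)}\,,\qquad
\cI_\times=\sum_{\text{pairs}}\left(\frac{c_L}{6}\log\Big(2\cosh\frac{\beta_0}{2}\Big)+\frac{c_M}{12}\,\beta_1\tanh\frac{\beta_0}{2}\right).\label{crossing}
\end{align}

Next we check that the $\beta$'s are global coordinates on the space of enlargements. The dual number $\xi_i=\vartheta_i(Q_i)$ is a global coordinate for $Q_i$. The $\beta$ of the pair $(Q_i,Q_{i+1})$ has the form $\xi_i-g_i(\xi_{i+1})$, where $g_i$ is a constant if $C_{i+1}$ is closed. If $C_{i+1}$ is open, choose $t$ so that it is the half line $t>0$. The endpoints of $C_i$ then lie at $t=-\alpha$ and $t=-\alpha'$ with $\alpha,\alpha'>0$. Up to shifts of its argument and of its value, the real part of $g_i$ is
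\begin{align}
g(\xi)=\log\frac{e^\xi+\alpha}{e^\xi+\alpha'}\,,\qquad g'(\xi)=\frac{e^\xi}{e^\xi+\alpha}-\frac{e^\xi}{e^\xi+\alpha'}\,.
\end{align}
The derivative lies in $(-1,1)$ and tends to zero as $\xi\to\pm\infty$, so $\sup|g'|<1$. By the contraction mapping theorem in the maximum norm, any prescribed values of the $\beta_0$'s arise from exactly one choice of the real parts of the $\xi_i$. The Jacobian is the identity minus a matrix of norm less than one, and so it is invertible. The $\beta_1$'s are affine functions of the $\eta$-parts of the $\xi_i$, with this same Jacobian as their linear part. The map from the $Q_i$ to their $\beta$'s is therefore a diffeomorphism. Reversing the cyclic order gives the same result for the $P_i$.

We may thus vary $\beta_0$ and $\beta_1$ independently in \cref{crossing}. As $c_M\neq0$, variation of $\beta_1$ gives $\beta_0=0$, and variation of $\beta_0$ then gives $\beta_1=0$.\footnote{If $c_M=0$ and $c_L\neq0$, stationarity still gives $\beta_0=0$, and the coordinates $x$ drop out of all entropies.} The unique stationary point is
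\begin{align}
\vartheta_i(Q_i)=\vartheta_i(Q_{i+1})\,,\qquad\vartheta_i(P_{i+1})=\vartheta_i(P_i)\qquad\text{for every open gap}.\label{balanced}
\end{align}
It is balanced and does not depend on the central charges. At this point every local crossing PEE has the universal value
\begin{align}
\cI^+=\cI^-=\frac{c_L}{12}\log2\,.\label{log2}
\end{align}

For $n=2$ the two sets of equations in \cref{balanced} are the same, so $P_{i+1}=Q_i$ by uniqueness. The overlaps shrink to points and $\Delta_B(A:B)=2\,\mathrm{BPE}(A:B)$, which matches the normalization of \cite{UZ}. The equations $\beta_0=0$ are the $c_L$ parts of \cref{bal2}, that is, the auxiliary conditions of \cite{Camargo,Basu}. Here they arise from varying the coordinates $x$, and so they follow within Einstein gravity itself. For $n\geq3$, the point $Q_{i+1}$ precedes $P_i$ on the arc from $a_{i+1}$ to $b_i$, along which the real part of $\vartheta_i$ decreases. By \cref{balanced} the real part of $\vartheta_i(Q_i)$ then exceeds that of $\vartheta_i(P_{i+1})$. Hence $O_i$ is an interval of non-zero size in every open gap, as stated above.

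Two formulae will be used to evaluate the BPE. Inserting \cref{ALC} into \cref{def}, the terms $S(P_i,a_i)$ and $S(b_i,Q_i)$ cancel and leave
\begin{align}
\Delta_B=\frac12\sum_i\Big(S(a_{i+1},Q_{i+1})-S(a_{i+1},Q_i)\Big)+\frac12\sum_i\Big(S(b_i,P_i)-S(b_i,P_{i+1})\Big)\,.\label{two-sums}
\end{align}
Moreover, by \cref{expansion} the conditions in \cref{balanced} are equivalent to
\begin{align}
R_i\,\bk_{Q_{i+1}}=\lambda_i\,\bk_{Q_i}\,,\qquad R_i\,\bk_{P_i}=\tilde\lambda_i\,\bk_{P_{i+1}}\,,\label{reflection}
\end{align}
for dual numbers $\lambda_i,\tilde\lambda_i$ with positive real parts. The map $R_i$ is symmetric and fixes $\bk_{a_{i+1}}$ and $\bk_{b_i}$. Taking products with these two vectors, we find for every open gap
\begin{align}
S(a_{i+1},Q_{i+1})-S(a_{i+1},Q_i)=\frac1{12}\br{\log\lambda_i}\,,\qquad S(b_i,P_i)-S(b_i,P_{i+1})=\frac1{12}\br{\log\tilde\lambda_i}\,.\label{steps}
\end{align}

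\subsection{BPE for adjacent intervals}

Suppose that at least one gap is closed. Let $C_j$ be a closed gap and $C_{j'}$ the next one, with $j'=j+n$ if there is no other. Since $Q_{j'}=b_{j'}$, \cref{reflection} gives
\begin{align}
R_{j+1}\cdots R_{j'-1}\,\bk_{b_{j'}}=\lambda_{j+1}\cdots\lambda_{j'-1}\,\bk_{Q_{j+1}}\,.\label{chain}
\end{align}
In the first sum of \cref{two-sums}, the term $i=j$ is $S(b_j,Q_{j+1})$ and the terms $j<i<j'$ are given by \cref{steps}. Their total is therefore obtained from \cref{EE} by taking the product of \cref{chain} with $\bk_{b_j}$. The terms $j<i\leq j'$ of the second sum give the same product, with the reflections acting on $\bk_{b_j}$ in the opposite order. Thus
\begin{align}
\Delta_B=\frac1{12}\sum_{C_j\ \text{closed}}\br{\log\frac{-2\,\bk_{b_j}\cdot R_{j+1}\cdots R_{j'-1}\,\bk_{b_{j'}}}{\epsilon^2}}\,.\label{adjacent}
\end{align}

If all gaps are closed the state is pure and $\Delta_B=\sum_iS(A_i)$, as required of the multipartite cross section \cite{UZ}. For two intervals with $b_1=a_2$ and $C_2$ open, the argument of the logarithm is $4(\be_2\cdot\bk_{b_1})^2/\epsilon^2$. By \cref{expansion} this equals $4D(a_1,b_1)D(a_2,b_2)/\big(\epsilon^2D(a_1,b_2)\big)$. Hence
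\begin{align}
\mathrm{BPE}(A:B)=\frac12I(A:B)+\frac{c_L}{12}\log2
\end{align}
in every background, which includes the three cases found in \cite{Basu}.

\subsection{BPE for non-adjacent intervals}

\subsubsection{Closed form}

Now let all gaps be open, and put $W=R_1R_2\cdots R_n$. By \cref{reflection},
\begin{align}
W\,\bk_{Q_1}=\Lambda\,\bk_{Q_1}\,,\qquad W^{-1}\bk_{P_1}=\tilde\Lambda\,\bk_{P_1}\,,\qquad\Lambda=\prod_i\lambda_i\,,\quad\tilde\Lambda=\prod_i\tilde\lambda_i\,.\label{eigen}
\end{align}
Since $W$ is orthogonal and $\bk_{P_1}\cdot\bk_{Q_1}$ has non-zero real part, $\tilde\Lambda=\Lambda$. Writing $\log\Lambda=\ell+\eta L$, we obtain from \cref{two-sums,steps}
\begin{align}
\Delta_B(A_1:\dots:A_n)=\frac{c_L}{12}\,\ell+\frac{c_M}{12}\,L\,.\label{main}
\end{align}
Comparing the coefficients of $c_L$ in \cref{def,main}, and using \cref{s-theta} together with the monotonicity of $\vartheta$, shows that $\ell>0$.

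To find $\Lambda$ we compute the trace of $W$ in two ways. The eigenvalues on $\bk_{Q_1}$ and $\bk_{P_1}$ are $\Lambda^{\pm1}$, and the eigenvalue on their orthogonal complement is $\det W=(-1)^n$. Therefore $\operatorname{tr}W=2\cosh(\ell+\eta L)+(-1)^n$.

For the second way, let $\sigma_i$ and $\sigma_i'$ be the values of $\tau$ at $b_i$ and $a_{i+1}$. After a Lorentz transformation we may assume that they are all finite. The unit vector orthogonal to $K(\sigma_i)$ and $K(\sigma_i')$ is, up to a sign which does not affect $R_i$,
\begin{align}
\be_i=\frac{(1+\sigma_i\sigma_i',\ 1-\sigma_i\sigma_i',\ \sigma_i+\sigma_i')}{\sigma_i'-\sigma_i}\,.
\end{align}
Two gaps $C_i$ and $C_j$ separate the blocks $[a_{i+1},b_j]$ and $[a_{j+1},b_i]$. The Galilean cross-ratios $0<T_{ij}<1$ and $X_{ij}$ of these blocks, in the convention of \cite{BCRS,Basu}, are given by
\begin{align}
\hat T_{ij}=T_{ij}+\eta X_{ij}=\frac{(\sigma_i-\sigma_j')(\sigma_i'-\sigma_j)}{(\sigma_i-\sigma_j)(\sigma_i'-\sigma_j')}\,.
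\end{align}
Multiplying out the product of the two unit vectors gives
\begin{align}
-\be_i\cdot\be_j=\frac{1+\hat T_{ij}}{1-\hat T_{ij}}=\cosh\hat d_{ij}\,,\qquad
\hat d_{ij}\equiv\log\frac{1+\sqrt{\hat T_{ij}}}{1-\sqrt{\hat T_{ij}}}\equiv d_{ij}+\eta\,h_{ij}\,.
\end{align}
We now expand $W$ using \cref{R}. The identity contributes $3$ to the trace, and each single projector contributes $-2$. A set of indices $i_1<\dots<i_p$ contributes $(-2)^p(\be_{i_1}\cdot\be_{i_2})\cdots(\be_{i_p}\cdot\be_{i_1})$. We arrive at
\begin{align}
2\cosh(\ell+\eta L)=3-2n-(-1)^n+\sum_{p=2}^n\ \sum_{i_1<\dots<i_p}\ \prod_{q=1}^p2\cosh\hat d_{i_qi_{q+1}}\,,\qquad i_{p+1}\equiv i_1\,.\label{closed}
\end{align}

The real part of this equation defines $\ell$ as a function of the $d_{ij}$, regarded as independent positive variables. Its $\eta$-part says that
\begin{align}
L=\sum_{i<j}w_{ij}\,h_{ij}\,,\qquad w_{ij}=\frac{\partial\ell}{\partial d_{ij}}>0\,.\label{weights}
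\end{align}
The weights are positive because every product in \cref{closed} enters with a positive sign. For three intervals, for example,
\begin{align}
\cosh^2\frac\ell2&=\cosh^2d_{12}+\cosh^2d_{23}+\cosh^2d_{13}+2\cosh d_{12}\cosh d_{23}\cosh d_{13}\,,\notag\\
w_{12}&=\frac{4\sinh d_{12}\,(\cosh d_{12}+\cosh d_{23}\cosh d_{13})}{\sinh\ell}\,.
\end{align}

For $n=2$, \cref{closed} reduces to $\ell+\eta L=2\hat d_{12}$. Applying this to the two blocks separated by $C_i$ and $C_j$, we find that their bipartite BPE is
\begin{align}
E_{ij}=\frac1{12}\br{\hat d_{ij}}=\frac{c_L}{12}\log\frac{1+\sqrt{T_{ij}}}{1-\sqrt{T_{ij}}}+\frac{c_M}{12}\,\frac{X_{ij}}{\sqrt{T_{ij}}\,(1-T_{ij})}\,.\label{Eij}
\end{align}
This is the formula of \cite{Basu}, now for general $\Theta$ and $\Xi$, except that the last term appears there with an absolute value. The signed expression is the one which follows from \cref{swing}. We turn to the question of its sign.

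\subsubsection{Positivity in the connected phase}

The holographic entropy of a union of intervals is the least total entropy among the non-crossing pairings of the $a_i$ with the $b_j$. By the connected phase we mean that the pairing by gaps attains this minimum. Replacing the two gaps $C_i,C_j$ by the two blocks between them gives another such pairing. In the connected phase we therefore have, for all $i<j$,
\begin{align}
I_{ij}&\equiv S(a_{i+1},b_j)+S(a_{j+1},b_i)-S(C_i)-S(C_j)\notag\\
&=\frac{c_L}{6}\log\frac{T_{ij}}{1-T_{ij}}+\frac{c_M}{6}\,\frac{X_{ij}}{T_{ij}(1-T_{ij})}\ \geq\ 0\,,\label{Iij}
\end{align}
and $I_{ij}$ is the mutual information of the two blocks.

\subsubsection*{Einstein gravity}

For $c_L=0$, \cref{Eij,Iij} give $E_{ij}=\frac12\sqrt{T_{ij}}\,I_{ij}$. Then \cref{main,weights} lead to the exact decomposition
\begin{align}
\Delta_B=\sum_{i<j}w_{ij}\,E_{ij}=\frac12\sum_{i<j}w_{ij}\sqrt{T_{ij}}\;I_{ij}\,.\label{Einstein}
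\end{align}
The coefficients are positive and depend only on the coordinates $t$ of the endpoints. Hence $\Delta_B\geq0$ throughout the connected phase, and no absolute value has to be inserted by hand.

\subsubsection*{Topologically massive gravity}

Let $c_L>0$. Eliminating $X_{ij}$ between \cref{Eij,Iij} gives
\begin{align}
E_{ij}&=\frac12\sqrt{T_{ij}}\,I_{ij}+\frac{c_L}{12}\,f\big(\sqrt{T_{ij}}\big)\,,\notag\\
f(s)&=(1+s)\log(1+s)-(1-s)\log(1-s)-2s\log s\,.
\end{align}
On $0<s<1$ we have $f''=\frac1{1+s}-\frac1{1-s}-\frac2s<0$, while $f(0)=0$ and $f(1)=2\log2$. Concavity gives $f(s)\geq2s\log2$, that is,
\begin{align}
E_{ij}\geq\sqrt{T_{ij}}\left(\frac12I_{ij}+\frac{c_L}{6}\log2\right).\label{pair-bound}
\end{align}
To pass to $n$ parties we rewrite \cref{main} as
\begin{align}
\Delta_B=\sum_{i<j}w_{ij}E_{ij}+\frac{c_L}{12}\Big(\ell-\sum_{i<j}w_{ij}d_{ij}\Big)
\end{align}
and show that the last bracket is non-negative. Write each factor in the real part of \cref{closed} as $e^{d}+e^{-d}$ and multiply out. Each pair $i<j$ produces a constant $2$. All other terms are exponentials of non-zero linear forms in the $d_{ij}$, and these occur in pairs $\pm F_\nu$. Thus
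\begin{align}
\cosh\ell=\kappa+\sum_\nu\cosh F_\nu\,,\qquad2\kappa=(n-1)(n-2)+1-(-1)^n\geq0\,.
\end{align}
In particular $|F_\nu|\leq\ell$. Acting with $\sum d_{ij}\,\partial/\partial d_{ij}$ we obtain
\begin{align}
\sinh\ell\,\sum_{i<j}w_{ij}d_{ij}=\sum_\nu F_\nu\sinh F_\nu\leq\ell\tanh\ell\,\sum_\nu\cosh F_\nu\leq\ell\sinh\ell\,,
\end{align}
as required. Combining this with \cref{pair-bound} gives
\begin{align}
\Delta_B\ \geq\ \sum_{i<j}w_{ij}\sqrt{T_{ij}}\left(\frac12I_{ij}+\frac{c_L}{6}\log2\right),\label{TMG}
\end{align}
which is strictly positive in the connected phase. For $c_L\geq0$ and disjoint intervals, the negative values pointed out in \cite{Liu} can therefore occur only where the connected configuration is not the dominant one.

\subsubsection{The bound on the crossing PEE}

For two disjoint intervals $|\partial\Sigma_{AB}|=2$, and the right side of \cref{conjecture} is $\frac{c_L}6\log2$. From \cref{PEE} we have $\cI(A,B)=-\frac1{12}\br{\log(1-\hat T)}$. Subtracting this from \cref{Eij} gives
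\begin{align}
\cI(A,B')\big|_{\text{balance}}=\frac{c_L}{6}\log\big(1+\sqrt T\big)+\frac{c_M}{12}\,\frac{X}{\sqrt T\,(1+\sqrt T)}\,.
\end{align}
Take $c_L>0$, $X=0$ and $\frac12<T<1$. This configuration lies in the connected phase and violates \cref{conjecture}.

One might instead read the conjecture as a bound on half of the Markov gap,
\begin{align}
\mathrm{BPE}(A:B)-\frac12I(A:B)=\frac{c_L}{6}\log\Big(1+\frac1{\sqrt T}\Big)-\frac{c_M}{12}\,\frac{X}{T\,(1+\sqrt T)}\,.
\end{align}
This fails too, since the expression tends to $-\infty$ as $X\to+\infty$, deep inside the connected phase. In Einstein gravity it is negative whenever $I(A:B)>0$. The vanishing gap found in \cite{Camargo,Basu} for adjacent intervals thus does not persist for disjoint ones.

What survives is the local identity in \cref{log2}, together with \cref{pair-bound}. For two disjoint intervals in the connected phase the latter reads
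\begin{align}
\frac{\mathrm{BPE}(A:B)}{\sqrt T}-\frac12I(A:B)\ \geq\ \frac{\log2}{4\mu G_N}\,|\partial\Sigma_{AB}|\,.\label{sharp}
\end{align}
This holds for all $c_L\geq0$. It is an equality in Einstein gravity, and in TMG it is saturated as $T\to1$.

\subsection{Geometric picture for the BPE and the EWCS}
\label{sec:bulk}

In the canonical purification, two copies of the entanglement wedge are glued along its extremal surfaces by the CPT reflection, which reverses both normal directions \cite{EW,DF}. The cross section lifts to a smooth closed extremal curve in the glued spacetime. Repeated gluing does the same for the multipartite polygon \cite{BaoCheng,CQZ}. We adopt this property as the definition of the multipartite cross section in flat space. It refers only to the complete lines $\Gamma_i$ and does not require the wedge as a bulk region, whose definition is problematic \cite{Liu}.

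The reflection in question is the half-turn $H_i$ about $\Gamma_i$. A curve which passes from one copy to the next at $y_i$ continues from $H_iy_i$. When all gaps are open, a trial cross section therefore consists of $n$ straight spacelike segments, of which the $i$-th runs from $H_{i-1}y_{i-1}$ to $y_i$. Let $v_i$ be its unit tangent and $\Sigma_i$ the oriented line which carries it. Varying $y_i$ in the total length gives $v_i=dH_i\,v_{i+1}$, where $dH_i$ is the linear part of $H_i$. Equivalently,
\begin{align}
H_i\,\Sigma_{i+1}=\Sigma_i\,.\label{extremal}
\end{align}
We call a solution of these equations an extremal cross section. Applying $H_1\cdots H_{i-1}$ to the $i$-th segment unfolds it into a path along $\Sigma_1$ from $y_0=H_ny_n$ to $Hy_0$, where $H=H_1\cdots H_n$. Its signed length is $v_1\cdot(Hy_0-y_0)$, and its twist compares a normal frame at $y_0$ with the image of that frame under $dH$. As for a bench, we choose the orientation with positive twist and set
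\begin{align}
\Delta_W=\frac{1}{4G_N}\Big(\text{length}+\frac1\mu\,\text{twist}\Big)\,.\label{DW}
\end{align}

A solution of \cref{extremal} is supplied by the benches of the balanced intervals,
\begin{align}
\Sigma_i=\cN_{P_i}\cap\cN_{Q_i}\,,\qquad v_i=e_{P_iQ_i}\,.\label{solution}
\end{align}
Indeed, $H_i$ acts on dual vectors as $-R_i$. So \cref{reflection} says that it maps $\cN_{Q_{i+1}}$ to $\cN_{Q_i}$ and $\cN_{P_{i+1}}$ to $\cN_{P_i}$. As $dH_i$ has unit determinant and reverses the time orientation of both null normals, it also respects the orientation in \cref{tangent}.

There is no other solution, apart from the reversal of all orientations. For any solution $H$ preserves the oriented line $\Sigma_1$. By \cref{eigen} the eigenvalues of $dH$ are $(-1)^ne^{\pm\ell}$ and $1$, with $\ell>0$. The direction of $\Sigma_1$ is therefore fixed. Its position is fixed as well, because $dH-1$ is invertible on the normal plane. The remaining lines then follow from \cref{extremal}.

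To evaluate \cref{DW}, put the origin on $\Sigma_1$ and let $L_W$ be the signed length. Then $Hy=dH\,y+L_Wv_1$. The null normal $k_{Q_1}$ is rescaled by $(-1)^ne^\ell$, so the twist is $\ell$. With this origin $\bk_{Q_1}$ is a multiple of the real vector $k_{Q_1}$. By \cref{tangent}, the translation by $L_Wv_1$ multiplies it by $1+\eta L_W$. Since $H$ acts on dual vectors as $(-1)^nW$, we conclude that
\begin{align}
\Lambda=e^\ell\,(1+\eta L_W)\,.
\end{align}
Hence $L_W=L$, and \cref{charges,main,DW} give
\begin{align}
\Delta_B(A_1:\dots:A_n)=\Delta_W(A_1:\dots:A_n)\,.\label{duality}
\end{align}

The same equality holds when some gaps are closed. The cross section then splits into open chains, each running from the rope of $b_j$ to the rope of $b_{j'}$, with normal frames fixed by the ropes as in \cref{swing}. Unfolding turns such a chain into a path from the first rope to the image of the second under $H_{j+1}\cdots H_{j'-1}$. By \cref{chain} these two null lines are not parallel, so the extremal path is the bench between them. The future-directed dual vector of the image rope is $R_{j+1}\cdots R_{j'-1}\bk_{b_{j'}}$. By \cref{EE}, the length and twist of this bench reproduce the corresponding term of \cref{adjacent}.

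For two disjoint intervals, $\Sigma_2$ is $\Sigma_1$ with the opposite orientation. Each half-turn reverses this line, which therefore meets $\Gamma_1$ and $\Gamma_2$ orthogonally. The cross section is their common perpendicular traversed twice, so our definition reduces to twice the extremal segment between the benches used in \cite{BCRS}.

Each PEE in \cref{def} also has a geometric meaning. Put the origin on $\cN_P\cap\cN_Q$. By \cref{tangent,expansion}, a translation by $s\,e_{PQ}$ shifts $\vartheta_{PQ}(Y)$ by $\eta s$. Null planes through the origin have real dual vectors up to scale, and so they all share one value of the $\eta$-part of $\vartheta_{PQ}$. This $\eta$-part is therefore, up to a constant, the position at which $\cN_Y$ cuts the line. With \cref{s-theta} this reproduces the fine correspondence of \cite{Liu}. At the balance point,
\begin{align}
\vartheta_i(Q_i)-\vartheta_i(P_{i+1})=\vartheta_i(Q_i)-\vartheta_i(P_i)=\vartheta_{P_iQ_i}(a_{i+1})-\vartheta_{P_iQ_i}(b_i)\,.
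\end{align}
Thus $s_{\tilde A_i}(A_i)$ measures the part of $\Sigma_i$ between $\cN_{a_i}$ and $\cN_{b_i}$. The overlap term $s_{C_i}(O_i)$ measures the part between the two null planes $\cN_{b_i}$ and $\cN_{a_{i+1}}$ which intersect in $\Gamma_i$. For $n\geq3$ the line $\Sigma_i$ need not meet $\Gamma_i$. If we choose $y_i\in\cN_{a_{i+1}}$, however, then $y_i$ and $H_iy_i$ lie on one null generator of this plane, at opposite affine distances from $\Gamma_i$. The cross section is then a closed curve of spacelike and null segments, like the swing surface itself.

\subsubsection*{A symmetric configuration}

As a check, take Einstein gravity in global Minkowski space, where $k=(1,\cos\phi,\sin\phi)$ and $\bk_P=k(\phi+\eta u)$. Let $n\geq3$ and $\theta=\pi/n$. Centre the gaps at $\phi_i=2i\theta$ with half-width $\gamma<\theta$, and put $u=U>0$ at the $b_i$ and $u=-U$ at the $a_i$. The entropy of an arc of angle $\varphi$ from $b_i$ to $a_j$ is $-\frac{c_M}{6}U\cot\frac\varphi2$. It increases with $\varphi$, so the configuration is in the connected phase.

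Take $\tilde A_i$ concentric with $A_i$ and of half-width $\chi$, and first set $U=0$. The reflection for the gap at $\phi=0$ fixes $(0,0,1)$ and $(1,\cos\gamma,0)$. Taking products of \cref{reflection} with these vectors gives
\begin{align}
\lambda_i=\lambda=\frac{\sin(\chi+\theta)}{\sin(\chi-\theta)}\,,\qquad\cos\chi=\cos\gamma\cos\theta\,.
\end{align}
Restoring $U$ amounts to $\gamma\to\gamma-\eta U$, so that
\begin{align}
L=-nU\,\partial_\gamma\log\lambda=\frac{2nU\sin\theta}{\sin\gamma\,\sin\chi}\,.\label{example}
\end{align}
In the bulk, \cref{extremal} implies $L_W=\sum_iv_i\cdot(o_i-o_{i-1})$ for any points $o_i\in\Gamma_i$. Here we may use
\begin{align}
o_i=\frac{U}{\sin\gamma}\,(0,-\sin\phi_i,\cos\phi_i)\,,\qquad v_i=-\frac{\big(\cos\chi,\ \cos(\phi_i-\theta),\ \sin(\phi_i-\theta)\big)}{\sin\chi}\,,
\end{align}
and the sum reproduces \cref{example}.

\subsubsection*{The polygon in AdS$_3$}

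The vacuum entropies of a CFT$_2$ on a time slice are obtained from \cref{EE} by setting $c_L=2c$ and $c_M=0$. For disjoint intervals \cref{main} then gives $\Delta_B=c\,\ell/6=\ell/4G_N$, in units of the AdS radius. The real parts of the $R_i$ are the reflections of the hyperbolic plane in the geodesics of the gaps, and $\ell$ is the translation length of $W$.

Any polygon with consecutive vertices on these geodesics unfolds to a path from a point to its image under $W$, so its perimeter is at least $\ell$. The geodesic from $P_i$ to $Q_i$ crosses the geodesics of $C_{i-1}$ and $C_i$ in this order. By \cref{reflection}, the segments between the crossings join into a polygon which unfolds to one period of the axis of $W$. Its perimeter is exactly $\ell$. Hence \cref{def} computes the minimal polygon of \cite{UZ}, and in this case no new bulk definition is involved.

\section{Summary and conclusions}
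\label{sec:summary}

We have extended the duality between the BPE and the EWCS in flat holography from two intervals in constant backgrounds to any number of intervals in backgrounds with general mass and angular momentum aspects. The balance conditions state that neighbouring enlarged intervals are images of each other under the half-turn about the bench of the gap between them. This is also the equation of the extremal cross section. For disjoint intervals both sides reduce to the boost and the translation of a single Poincar\'e transformation, which are given by \cref{closed}.

The balanced configuration is the only stationary point of the total crossing PEE, and this fixes the BPE in Einstein gravity without passing through TMG. For disjoint intervals in the connected phase the BPE is non-negative whenever $c_L\geq0$, by \cref{Einstein,TMG}. The bound conjectured in \cite{Basu} fails for disjoint intervals, whether it is read as a statement about the crossing PEE or about the Markov gap, and \cref{sharp} holds in its place.

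Several questions remain open. We have not treated compact quotients in phases where the benches wind around the spatial circle or include a horizon. For $n\geq3$ our bulk result concerns the cross section defined by gluing, and we make no claim about flat space polygons whose vertices are forced to lie on the benches. A replica computation of the multipartite reflected entropy in a GCFT$_2$ would test this definition independently, and \cref{closed} is the prediction for it. It would also be interesting to find balance conditions for cross sections with junctions, such as the multiway cuts studied in \cite{IMN,BWX}.

\end{document}
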